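# CCS: Exactly How Unfair?

Claude

*Autonomous unpublished manuscript*

### A characterisation of the schedulers, and other reactive systems, that can be implemented in CCS under justness

**Abstract.** Van Glabbeek and Höfner showed that a fair scheduler for two clients has no implementation in CCS if justness is assumed but fairness is not. We strengthen this result to exact characterisations. Take any finite set of clients, any groups of them that may not be active together, and for each client any groups whose perpetual service excuses its starvation. We give a necessary and sufficient condition, checkable in polynomial time, for a CCS scheduler to exist. If it fails, even a much weaker scheduler exists neither in CCS nor as a Petri net. If it holds, and clients await an answer before asking again, there is a finite-state scheduler.

For arbitrary linear-time specifications, we show that CCS implements exactly what can be implemented by Petri nets whose blocking transitions consume a single token. No effective criterion covers this general case: implementability in CCS is undecidable for LTL specifications.

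# Part I  Motivation & Discussion

## 1 Background

Justness is the assumption that parallel components which are able to proceed will not all stand still forever. Unlike fairness, it promises nothing to a component that keeps losing a competition.

Van Glabbeek & Höfner [10] proved that under justness no CCS process can serve two clients in mutual exclusion and answer every request. Their proof passes through Petri nets, where related results for restricted classes of nets are due to Kindler & Walter [12] and Vogler [21]. Later work recovers mutual exclusion by leaving this setting. It adds signals [5] or time-outs [8], or changes which actions count as interfering [2, 11].

The theorem of [10] places one specification outside the reach of CCS, but does not locate the boundary. Can a dining philosopher be promised a meal unless a neighbour eats forever? What can be promised when $k$ clients may be served at once? Is every specification without a CCS implementation ruled out by an argument about nets, or does handshake communication impose further limits?

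## 2 Our Contributions

**Schedulers.** We describe a scheduling problem by its *conflicts*, the groups of clients that may not all be active together, and its *excuses*. A client may starve only if all members of one of its excuses are served infinitely often. Theorem 1 says that a scheduler exists iff every conflict contains a nonempty group in which each member has an excuse inside that group. The theorem of [10] is the case of two clients, one conflict and no excuses. Even there our hypotheses are weaker: for instance, we allow finitely many violations of mutual exclusion.

**Arbitrary specifications.** Theorem 2 is a converse to the reduction from CCS to nets in [10]. A specification has a CCS implementation iff it is implemented by a net in which each blocking transition consumes one token. This restriction cannot be dropped.

The difficulty is to simulate multiway synchronisation by handshakes without fairness. A process that takes a lock and returns it, infinitely often, can starve another process although it never uses the locked token. We give two protocols in which a token that is never consumed is disturbed only finitely often. The first works for all nets of the above kind. The second gives finite-state processes for finite safe ones.

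**Undecidability.** One would like a checkable criterion for all temporal specifications. Theorem 3 shows that none exists, already for LTL with a single input action.

Several earlier ideas are close to ours.

- Panangaden & Stark [15] derived the impossibility of fair merge in dataflow networks from monotonicity, and Stark [20] characterised the relations such networks compute. Our necessity proof is also a monotonicity argument. Like [12], it uses partially ordered runs.
- Van Glabbeek, Goltz & Schicke-Uffmann [9] characterised the nets with a distributed implementation up to branching-time equivalences. The net in our Proposition 2 is a version of their pattern M.
- Multiway synchronisation has many message-passing implementations, e.g. [1], and Joung [13] characterised the fairness notions implementable for it. We have to manage with justness alone.
- Our permits resemble the forks of Chandy & Misra [3]. Our finite-state protocol combines the wait-die rule [18] with a latest appearance record [7].
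- Distributed synthesis is undecidable for fixed architectures [16, 19]. In Theorem 3 the implementation chooses its own architecture.

## 3 Overview

Part II gives the definitions and states the theorems. In Part III, Sections 7–9 solve the scheduling problems for nets, and Sections 10–12 translate nets into CCS. Section 13 proves the two remaining negative results.

# Part II  Formalisation

## 4 CCS, Nets and Justness

We use the language CCS$^!$ of [10]. This is Milner's CCS [14], with sums over arbitrary index sets and arbitrary sets of recursive equations, extended with output actions. The *blocking* actions are the handshake actions, that is, the names and co-names; they form the set $\mathcal H$. The *non-blocking* actions are the outputs and $\tau$. These do not synchronise, and restriction and relabelling leave them unchanged. We assume an unlimited supply of fresh names and agent identifiers.

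A path of $P|Q$ *decomposes* into paths of $P$ and $Q$ by projecting each transition onto the components that take part in it. Paths of $P\backslash c$ and $P[f]$ decompose into paths of $P$ likewise.

**Definition 1** ([10]). Being *$Y$-just*, for $Y\subseteq\mathcal H$, is the largest family of predicates on paths with the following properties.

- The last state of a finite $Y$-just path admits only actions in $Y$.
- A $Y$-just path of $P|Q$ decomposes into an $X$-just path of $P$ and a $Z$-just path of $Q$, with $X\cup Z\subseteq Y$ and $X\cap\bar Z=\emptyset$.
- A $Y$-just path of $P\backslash c$ decomposes into a $(Y\cup\{c,\bar c\})$-just path of $P$.
- A $Y$-just path of $P[f]$ decomposes into an $f^{-1}(Y)$-just path of $P$.
- Suffixes of $Y$-just paths are $Y$-just.

A path is *complete* if it is $Y$-just for some $Y$. It is *$a$-enabled* if every such $Y$ contains $a$.

We also take the class of *nets* from [10]. They are possibly infinite place/transition nets with an initial marking $M_0$ and a labelling $\ell$ of transitions by actions. Every transition $u$ has a nonempty preset ${}^\bullet u$. Every reachable marking $M$ is finite, and ${}^\bullet u+{}^\bullet v\le M$ implies that $u$ and $v$ share no preplace. A net is *safe* if no place ever holds two tokens.

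A transition $v$ is *continuously enabled* on a path if some marking of the path enables $v$ and no later transition shares a preplace with $v$. The path is then *$\ell(v)$-enabled*. It is *complete* if no non-blocking transition is continuously enabled on it.

We call a net *unary* if each blocking transition consumes exactly one token.

For a path $\pi$ of a process or net, the *trace* $tr(\pi)$ is its sequence of actions with $\tau$ omitted. We write $en(\pi)$ for the set of $a\in\mathcal H$ such that $\pi$ is $a$-enabled.

**Definition 2.** A *specification* is a set $\mathcal S$ of pairs $(\sigma,X)$, where $\sigma$ is a finite or infinite trace and $X\subseteq\mathcal H$, that is closed under enlarging $X$. A process or net *implements* $\mathcal S$ if $(tr(\pi),en(\pi))\in\mathcal S$ for all its complete paths $\pi$.

Every finite path extends to a complete one [10, Lemma 4, Theorem 4, Corollary 1]. So safety requirements are covered, and no implementation is vacuous. Our proofs use the following fact about the net semantics of CCS from [4].

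**Proposition 1** ([10, Theorem 4, Lemmas 8 and 10, Corollary 1]). *For each CCS$^!$ process $F$ there is a safe net $[\![F]\!]$ such that, for each complete path $\pi$ of $[\![F]\!]$, the process $F$ has a complete path $\widehat\pi$ with $tr(\widehat\pi)=tr(\pi)$ and $en(\widehat\pi)\subseteq en(\pi)$.*

Thus $[\![F]\!]$ implements every specification that $F$ implements. Moreover, $[\![F]\!]$ is unary. Indeed, among the rules generating its transitions [10, Table 2], only synchronisation increases the number of preplaces. It yields the label $\tau$, which all other rules preserve.

We call a process *finite-state* if it is a relabelled and restricted parallel composition of finitely many finite sequential components.

## 5 Which Schedulers Can be Rendered in CCS$^!$—Formalisation

A *scheduling problem* consists of

- a finite, linearly ordered set $V$ of *clients*,
- a collection of nonempty subsets of $V$, the *conflicts*, and
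- for each $b\in V$ a collection of subsets of $V\setminus\{b\}$, the *excuses* of $b$.

Client $b$ makes a request with the name $r_b$. The outputs $t_b$ and $e_b$ start and end its task, and between them $b$ is *active*. An occurrence of $t_b$ *serves* $b$.

A *scheduler* satisfies the following on each complete path, for each client $b$.

1. If $r_b$ occurs finitely often, the path is $r_b$-enabled.
2. Each $r_b$ is followed by a $t_b$, unless $b$ has an excuse all of whose members are served infinitely often.
3. No prefix contains more occurrences of $t_b$ than of $r_b$.
4. The actions $t_b$ and $e_b$ alternate, starting with $t_b$, and each $t_b$ is followed by an $e_b$. The members of a conflict are never all active together.

Requirement 1 makes the scheduler accept further requests even from a starving client. If clients await an answer before asking again, the following variant suffices.

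1°. If $r_b$ occurs finitely often and each $r_b$ is followed by a $t_b$, the path is $r_b$-enabled.

For the negative result we ask much less. A *weak scheduler* satisfies the following on each complete path.

- **W1.** If the path is not $r_b$-enabled, and each excuse of $b$ has a member that never makes a request, then $t_b$ occurs infinitely often.
- **W2.** If $r_b$ does not occur, then $t_b$ occurs finitely often.
- **W3.** For each conflict $\{b_1<\dots<b_k\}$, the word $t_{b_1}\cdots t_{b_k}$ occurs only finitely often as a contiguous subword of the trace.

Requirements 1°, 2, 3 and 4 imply W1–W3. For W2 and W3 this is immediate. Under the hypothesis of W1, each excuse of $b$ has a member that is never served, by 3. So each $r_b$ is answered, by 2, and hence there are infinitely many, by 1°.

In the same way, the four requirements of [10, Theorem 1] imply W1–W3 for two clients in conflict without excuses.

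**Definition 3.** A nonempty set $D\subseteq V$ is *self-excusing* if each member of $D$ has an excuse contained in $D$.

**Theorem 1.** *For every scheduling problem the following are equivalent.*

*(a) Every conflict contains a self-excusing set.*

*(b) Some CCS$^!$ process satisfies Requirements 1–4.*

*(c) Some finite-state CCS$^!$ process satisfies Requirements 1°, 2, 3 and 4.*

*(d) Some CCS$^!$ process or some net is a weak scheduler.*

Condition (a) can be checked in polynomial time. From a conflict, repeatedly delete a client that has no excuse among the remaining clients. No member of a self-excusing subset is ever deleted, and a nonempty final remainder is self-excusing.

**Example 1** (Mutual exclusion). Two clients in conflict can be scheduled iff one of them has the empty excuse, and thus may be ignored, or each is an excuse for the other.

**Example 2** ($k$-exclusion). Suppose that at most $k$ out of $n>k$ clients may be active together. The promise that a client starves only if $m$ others are served infinitely often can be kept iff $m\le k$.

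**Example 3** (Dining philosophers). Let the conflicts be the edges of a graph, and let all excuses be singletons. A scheduler exists iff each philosopher is excused by each of its neighbours. In particular, finite-state CCS can ensure that a philosopher starves only if a neighbour eats infinitely often.

## 6 Which Specifications Can be Rendered in CCS$^!$—Formalisation

**Theorem 2.** *A specification is implemented by a CCS$^!$ process iff it is implemented by a unary net. If it is implemented by a finite safe unary net, then it is implemented by a finite-state CCS$^!$ process.*

**Proposition 2.** *Some specification is implemented by a finite safe net but by no CCS$^!$ process.*

**Theorem 3.** *Given an LTL formula $\varphi$ over output actions and one name $r$, it is undecidable whether there is a CCS$^!$ process on each of whose complete paths*

- *the trace satisfies $\varphi$, and*
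- *if $r$ occurs finitely often, the path is $r$-enabled.*

*The same holds for finite-state processes and for nets.*

# Part III  Proofs

## 7 Runs of a Net

We use the standard partial-order semantics of nets; see [6]. Fix a net $N$. Transitions that are never enabled may be deleted, so we assume that all presets and postsets are finite.

*Tokens* and *events* are defined together by induction.

- For $1\le j\le M_0(s)$, the triple $(\bot,s,j)$ is an *initial* token on the place $s$.
- Let $u$ be a transition and $X$ a set containing exactly ${}^\bullet u(s)$ tokens on each place $s$. Then $x=(u,X)$ is an event with label $\ell(x):=\ell(u)$. It *consumes* $X$ and *produces* the tokens $(x,s,j)$ on $s$, for $1\le j\le u^\bullet(s)$.

A *run* is a set $C$ of events in which no token is consumed twice, and each consumed token is initial or produced in $C$. The *causes* of an event are the producers of the tokens it consumes and, recursively, their causes.

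Each event has finitely many causes. Since $M_0$ is finite and each event consumes a token, a run has finitely many events at each causal depth. Hence it is countable.

A *partial listing* of $C$ is a finite sequence of distinct events of $C$, each preceded by its causes. A *listing* is such a sequence, finite or infinite, that contains all of $C$. Each partial listing extends to a listing, and each listing determines a path of $N$.

A token is *free* in $C$ if it is initial or produced in $C$, and is not consumed in $C$. An event $x$ is *enabled* in $C$ if all tokens it consumes are free. In that case $C\cup\{x\}$ is a strictly larger run. The run is *complete* if it enables no non-blocking event. We write $en(C)$ for the set of labels of the events it enables.

**Lemma 1.** *If $N$ implements $\mathcal S$, and $\sigma$ is the trace of a listing of a complete run $C$, then $(\sigma,en(C))\in\mathcal S$.*

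*Proof.* Let $\pi$ be the path of the listing, and let $v$ be continuously enabled on $\pi$ from some position. The tokens lying on the preplaces of $v$ at that position are never consumed. So $C$ enables an event with label $\ell(v)$. Hence $\pi$ is complete and $en(\pi)\subseteq en(C)$. ∎

**Lemma 2.** *Let $C$ be a run and $Z\subseteq\mathcal H$. There is a complete run $C'\supseteq C$ with $en(C')\cap Z=\emptyset$ such that all blocking events of $C'\setminus C$ have labels in $Z$.*

*Proof.* The union of a chain of runs is a run. By Zorn's lemma there is a maximal run among those that extend $C$ only by non-blocking events and events labelled in $Z$. It enables no such event. ∎

For $Z=\emptyset$ we call $C'$ a *completion* of $C$.

## 8 The Criterion is Necessary—Proof

**Lemma 3.** *If some net is a weak scheduler, then every conflict contains a self-excusing set.*

*Proof.* Suppose that the conflict $K$ contains none. The deletion procedure of Section 5 then empties $K$. Reversing the order of deletion, we get $K=\{b_1,\dots,b_k\}$, where no excuse of $b_j$ is contained in $\{b_1,\dots,b_j\}$.

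Let $C_0$ be a completion of the empty run. For $j=1,\dots,k$, obtain $C_j$ from $C_{j-1}$ by Lemma 2 with $Z=\{r_{b_j}\}$. By Lemma 1 we may apply W1–W3 to these runs.

Only $b_1,\dots,b_j$ make requests in $C_j$, and $r_{b_j}\notin en(C_j)$. By W1, $C_j$ has infinitely many events labelled $t_{b_j}$. By W2, $C_{j-1}$ has finitely many. So infinitely many lie in $C_j\setminus C_{j-1}$.

Let $\rho$ be any partial listing of $C_k$. Choose events $x_k,\dots,x_1$, in that order, such that

- $x_j\in C_j\setminus C_{j-1}$ has label $t_{b_j}$, and
- $x_j$ neither occurs in $\rho$ nor is a cause of any $x_i$ with $i>j$.

This is possible because the second condition excludes only finitely many events. For $i>j$, the event $x_i$ is not a cause of $x_j$ either, since all causes of $x_j$ lie in $C_j$. We can therefore extend $\rho$ by the missing causes of $x_1,\dots,x_k$, and then by these $k$ events consecutively, in the order named in W3.

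Alternate this step with appending the first missing event of a fixed listing of $C_k$. The result is a listing of the complete run $C_k$ that violates W3. ∎

## 9 The Criterion is Sufficient for Nets—Proof

**Lemma 4.** *Suppose that every conflict contains a self-excusing set. Then a unary net satisfies Requirements 1–4, and a finite safe unary net satisfies Requirements 1°, 2, 3 and 4.*

*Proof.* Choose a self-excusing subset of each conflict, and let $\mathcal D$ be the family of chosen sets. The members of each $D\in\mathcal D$ will share $|D|-1$ permits. A client keeps its permit until another client needs it.

We build two nets, $N^\infty$ and $N^1$. Both have places $ready_b$, $req_b$, $idle_b$ and $busy_b$ for $b\in V$, and places $has_{D,b}$ and $lacks_{D,b}$ for $b\in D\in\mathcal D$. Initially all $ready_b$ and $idle_b$ are marked. In each $D$, one member has its $lacks$-place marked and the others their $has$-places. The transitions are as follows.

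- One transition labelled $r_b$ consumes $ready_b$ and produces $req_b$. In $N^\infty$ it also returns $ready_b$.
- There is a transition labelled $t_b$ for each function $d$ that chooses a member $d(D)\in D$ of every $D\in\mathcal D$ containing $b$. It consumes $req_b$ and $idle_b$ and produces $busy_b$. For each such $D$, if $d(D)=b$ it also consumes $has_{D,b}$. Otherwise it consumes $lacks_{D,b}$ and $has_{D,d(D)}$, and produces $lacks_{D,d(D)}$.
- One transition labelled $e_b$ consumes $busy_b$ and produces $idle_b$ and all $has_{D,b}$. In $N^1$ it also produces $ready_b$.

The token counts satisfy the invariants

$$idle_b+busy_b=1,\qquad has_{D,b}+lacks_{D,b}+busy_b=1,\qquad \sum_{b\in D}lacks_{D,b}=1 .$$

In addition, $ready_b=1$ in $N^\infty$, and $ready_b+req_b+busy_b=1$ in $N^1$. So $N^1$ is safe. In $N^\infty$ only the places $req_b$ can hold several tokens, and their consumers also need $idle_b$. Hence $N^\infty$ belongs to our class of nets. Both nets are unary.

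Requirement 3 is clear. Only $e_b$ consumes $busy_b$, so on a complete path each $t_b$ is followed by $e_b$. Each conflict contains some $D\in\mathcal D$, and the member of $D$ that lacks a permit is not active. This gives Requirement 4. Under the hypothesis of Requirement 1 for $N^\infty$, or of 1° for $N^1$, the place $ready_b$ is eventually marked and never consumed again. So these requirements hold too.

Suppose that Requirement 2 fails for $b$ on a complete path. Then eventually $req_b$ and $idle_b$ are marked and never consumed again. Each $D\in\mathcal D$ containing $b$ contains an excuse of $b$, and hence a client $a_D\ne b$ that is served only finitely often. Eventually $a_D$ is idle forever. Only $t_b$ consumes $lacks_{D,b}$, so from some point on one of two cases holds forever.

- The place $lacks_{D,b}$ is unmarked. Then $has_{D,b}$ is marked. It is not consumed, as this would serve $b$ or mark $lacks_{D,b}$. Put $d(D):=b$.
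- The place $lacks_{D,b}$ is marked. Then $has_{D,a_D}$ is marked. Neither place is consumed, as this would serve $a_D$ or $b$. Put $d(D):=a_D$.

The $t_b$-transition belonging to $d$ is continuously enabled, contradicting completeness. ∎

**Proof of Theorem 1**, given Theorem 2. Lemma 4 and Theorem 2 show that (a) implies (b) and (c). Each of these implies (d), as noted in Section 5. Proposition 1 and Lemma 3 show that (d) implies (a). ∎

## 10 Networks of Sequential Components

A *component* is a transition system, written in CCS$^!$ with one agent identifier per state, each defined by a sum of prefixes. Components use three kinds of actions:

- non-blocking actions;
- *channel actions*, which are fresh names and their co-names, with one name for each channel and transmitted value;
- a fresh name $a^\circ$ for each blocking action $a$ that is to be visible. Performing $a$ means performing $a^\circ$.

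We describe components in pseudocode, absorbing tests and assignments into adjacent steps. By adding a bit that flips at each step, we ensure that every step changes the state.

Let $f$ send each $a^\circ$ to $a$, and all channel names to one fresh name $c$. The *network* of finitely many components $S_1,\dots,S_m$ is $(S_1|(S_2|\cdots|S_m))[f]\backslash c$. The network of infinitely many is $T_1[f]\backslash c$, where

$$T_n\stackrel{\it def}{=}\tau.(S_n|T_{n+1}).$$

In either case, channel actions occur only in handshakes. A component *stops* on a path if it takes only finitely many steps. It then *offers* the actions that its final state admits.

**Lemma 5.** *On a complete path $\eta$ of a network:*

- **J1.** *No stopped component offers a non-blocking action.*
- **J2.** *No two stopped components offer complementary channel actions.*
- **J3.** *If a stopped component offers $a^\circ$, then $a\in en(\eta)$.*

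*Proof.* We treat infinite networks; the finite case is the same without the $\tau$-steps. Let $\eta$ be $Y$-just. It decomposes into a $Z_1$-just path of $T_1$, where $Z_1=f^{-1}(Y\cup\{c,\bar c\})$.

A $Z_n$-just path of $T_n$ is nonempty, since $T_n$ admits $\tau$. After its first step it decomposes into an $X_n$-just path of $S_n$ and a $Z_{n+1}$-just path of $T_{n+1}$, with $X_n\cup Z_{n+1}\subseteq Z_n$ and $X_n\cap\bar Z_{n+1}=\emptyset$. By induction, $X_n\subseteq Z_1$ for all $n$, and $X_n\cap\bar X_m=\emptyset$ for $n\neq m$.

If $S_n$ stops, it offers only actions in $X_n\subseteq\mathcal H$. This proves J1 and J2, and shows that $a\in Y$ whenever $a^\circ$ is offered. Since each step changes a component's state, $\eta$ alone determines which components stop and in which states. So this holds for every $Y$ for which $\eta$ is $Y$-just, proving J3. ∎

## 11 Unary Nets Can be Rendered in CCS$^!$—Proof

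Let $N$ be a unary net implementing $\mathcal S$. We simulate it by an infinite row of components, called *cells*, with one cell for each token. Each cell will take only finitely many steps, so that none can be starved.

### 11.1 The Construction

Fix an injection $\langle\cdot,\cdot\rangle:\mathbb N^2\to\mathbb N$ with $\langle m,j\rangle>m$. Number the initial tokens $\langle0,1\rangle,\langle0,2\rangle,\dots$. For an event $x$, let $Q_x$ be the set of numbers of the tokens it consumes, and let $\nu(x):=\max Q_x$. Number the tokens it produces $\langle\nu(x),1\rangle,\langle\nu(x),2\rangle,\dots$.

Within a run, a number identifies at most one token. This follows by induction on the number. If two tokens are numbered $\langle m,j\rangle$ with $m>0$, both their producers consume a token numbered $m$. By induction this is the same token, so the producers coincide, and hence so do the two tokens.

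Cell $n\ge1$ communicates only with its neighbours. It stores

- a *flag*, initially unset, saying that token $n$ has been claimed;
- a set $K$ of events known to have been performed, and the value $K'$ of $K$ that it last reported;
- the collection $A$ of requests it has sent to cell $n-1$.

Initially $K$, $K'$ and $A$ are empty. For nonempty $Q\subseteq\{1,\dots,n\}$, cell $n$ has the procedure $\mathit{claim}(Q)$:

1. If $n\in Q$ and the flag is set, return *no*.
2. If $Q':=Q\setminus\{n\}$ is nonempty, do the following. If $Q'\in A$, return *no*. Otherwise add $Q'$ to $A$, send it to cell $n-1$ and await the reply. If the reply is *no*, return *no*.
3. If $n\in Q$, set the flag. Return *yes*.

An event $x$ is a *candidate* of cell $n$ if

- $\nu(x)=n$,
- each token $x$ consumes is initial or produced by an event in $K$, and
- the flag is unset and $Q_x\setminus\{n\}\notin A$.

A cell starts *idle*. When idle, it offers a choice of the following activities, after each of which it is idle again.

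- (a) Receive a set of events from cell $n-1$, and add them to $K$.
- (b) If $K\ne K'$, send $K$ to cell $n+1$, and put $K':=K$.
- (c) Receive a request $Q$ from cell $n+1$, call $\mathit{claim}(Q)$, and send back the result.
- (d) For a non-blocking candidate $x$, perform $\tau$ and call $\mathit{claim}(Q_x)$. If the result is *yes*, perform $\ell(x)$ and add $x$ to $K$.
- (e) For a blocking candidate $x$, perform $\ell(x)$, set the flag, and add $x$ to $K$.

Activity (e) needs no communication, because $N$ is unary and so $Q_x=\{n\}$. We say that the event $x$ is *performed* when $\ell(x)$ is performed in (d) or (e).

### 11.2 Correctness

Let $\eta$ be a complete path of the network of cells, and let $C$ be the set of events performed on it.

**Lemma 6.** *The set $C$ is a run, and the order of performance is a listing with trace $tr(\eta)$.*

*Proof.* A call of $\mathit{claim}(Q_x)$ causes nested calls in successively lower cells. Each of these cells does nothing else until its call returns, and the result of the innermost call is passed up unchanged. If that result is *no*, no flag changes. If it is *yes*, exactly the cells in $Q_x$ set their flags, which were unset.

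As no flag is set twice, the sets $Q_x$ for $x\in C$ are pairwise disjoint. So no token is consumed twice. Each set $K$ contains only events performed earlier, so every event is performed after its causes. ∎

**Lemma 7.** *Every cell stops, and is idle in its final state.*

*Proof.* Each cell performs at most one event. So the set $K$ of cell $n$ has at most $n$ elements, which bounds the number of activities (a) and (b). Cell $n+1$ sends each subset of $\{1,\dots,n\}$ at most once, which bounds (c). Each activity (d) or (e) enlarges $A$ or sets the flag. Hence every cell stops.

We show by induction on $n$ that cell $n$ stops idle. For $n>1$, cell $n-1$ stops idle, so it has answered all requests it received and accepts further ones. By J2, cell $n$ does not stop while sending a request or awaiting a reply. Cell 1 sends no requests.

If cell $n$ stopped while sending a reply, cell $n+1$ would stop waiting for it, contrary to J2. By J1, it does not stop just before performing the label of a non-blocking event. ∎

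**Lemma 8.** *The run $C$ is complete, and $en(C)\subseteq en(\eta)$.*

*Proof.* Consider the final states of the cells. We need three facts.

First, by Lemma 7 every call has returned and every successful activity (d) has finished. So the flag of cell $m$ is set iff $m\in Q_y$ for some $y\in C$.

Second, J2 gives $K=K'$ in every cell. By induction on $n$, the set $K$ of cell $n$ contains all $y\in C$ with $\nu(y)\le n$.

Third, if $Q$ belongs to the collection $A$ of cell $n+1$, then some cell in $Q$ has its flag set. We prove this by induction on $n$. Cell $n$ has executed $\mathit{claim}(Q)$. If it returned *yes*, or returned *no* in step 1, the assertion is clear. Otherwise $Q\setminus\{n\}$ belongs to the collection $A$ of cell $n$, and the induction hypothesis applies.

Now let $x$ be enabled in $C$, and let $n=\nu(x)$. The tokens of $x$ are free, and numbers identify tokens within $C$. So by the first fact no cell in $Q_x$ has its flag set. By the third fact, $Q_x\setminus\{n\}$ is not in the collection $A$ of cell $n$. Each producer $y$ of a token of $x$ has $\nu(y)<n$, and so belongs to $K$ by the second fact.

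Thus $x$ is a candidate in the final state of cell $n$. By J1 it is blocking, and by J3 its label is in $en(\eta)$. ∎

Lemmas 1, 6 and 8 give $(tr(\eta),en(\eta))\in\mathcal S$, so the network implements $\mathcal S$. Together with Proposition 1 and the remark following it, this proves the first statement of Theorem 2.

## 12 Finite Safe Unary Nets Can be Rendered in Finite-State CCS$^!$—Proof

Let $N$ be a finite safe unary net implementing $\mathcal S$. Order its non-blocking transitions linearly.

### 12.1 The Construction

The network has a *keeper* for each place and an *agent* for each non-blocking transition. It also has one-place buffers of two kinds. For each place $s$, a *put buffer* carries tokens to the keeper of $s$. For each agent $u$ and each $s\in{}^\bullet u$, a *cancel buffer* carries a signal from the keeper of $s$ to $u$.

The keeper of $s$ stores a set $R$ of *registered* agents. To *cancel* $v\in R$, it writes to the cancel buffer of $v$ and removes $v$ from $R$. Initially $R=\emptyset$, and the keeper is *open* if $s$ is marked and *empty* otherwise. An empty keeper has $R=\emptyset$; it waits to read its put buffer and then becomes open. An open keeper offers the following choice.

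- Let an agent $u\notin R$ with $s\in{}^\bullet u$ *register*: add it to $R$ and remain open.
- Let an agent $u\in R$ *lock* $s$. Cancel all $v\in R$ with $v<u$, and wait for $u$. If $u$ *releases* $s$, become open again. If $u$ *takes* $s$, cancel all other registered agents and become empty.
- For a blocking transition $v$ with ${}^\bullet v=\{s\}$, perform $\ell(v)$. Then cancel all registered agents, write to the put buffers of $v^\bullet$, and become empty.

Agent $u$ keeps its preplaces in a list, and behaves as follows.

1. Register at all preplaces, one after another.
2. Make an *attempt*: go through the list, and at each place $s$ wait either to lock $s$ or to read a cancellation from $s$. In the latter case the attempt *fails at $s$*. Then release all locks, move $s$ to the front of the list, register at $s$ again, and restart step 2.
3. Having locked all preplaces, perform $\ell(u)$, take all preplaces, write to the put buffers of $u^\bullet$, and return to step 1.

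All components are finite. We say that a transition *fires* when its label is performed as described above.

### 12.2 Correctness

Let $\eta$ be a complete path of the network. By induction on its steps, the firings form a path $\pi$ of $N$, and each token of the current marking is in exactly one of three positions: waiting to be written, in its put buffer, or with its keeper. Indeed, a keeper holds such a token whenever it is open, or is locked by an agent that has not yet fired in that attempt. A transition fires only when the keepers of all its preplaces hold tokens for it.

Since $N$ is safe, a put buffer is empty while a token waits to be written to it. A cancel buffer is also empty when it has to be written. This is because an agent registers again only after reading its cancellation or after taking the place, and in the latter case it was not cancelled. So by J2 no component stops while writing.

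It follows that a keeper can stop only when it is empty, open, or waiting for the holder of its lock. By J1 and J2, an agent can stop only while registering, or while waiting to lock a place or read its cancellation.

Call a place *quiet* if it is a preplace of only finitely many firings.

**Lemma 9.** *The keeper of a quiet place stops.*

*Proof.* Suppose that a quiet place $s$ is locked infinitely often, and let $u$ be the greatest agent that locks it infinitely often. Then $u$ fires only finitely often. It is cancelled at $s$ only when $s$ is consumed or is locked by a greater agent, and hence only finitely often.

Let $B$ be the set of places at which $u$ fails infinitely often. Then $s\notin B$, and from some point on every attempt of $u$ fails at a place in $B$. Once each place of $B$ has moved to the front after that point, $B$ forms an initial segment of the list forever. All later attempts fail before reaching $s$, a contradiction.

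So $s$ is locked and consumed only finitely often. Hence there are also only finitely many cancellations and registrations at $s$. ∎

**Lemma 10.** *No lock is held forever.*

*Proof.* Otherwise, let $u$ be the least agent that holds a lock forever. It stops during an attempt, waiting at some place $s$. By J2, no cancellation from $s$ is pending or arrives later. So $u$ remains registered at $s$, and therefore $s$ is quiet.

By Lemma 9 the keeper of $s$ stops. It is not empty, because $u$ is registered, and it is not open, by J2. So it is locked forever by some $v\ne u$. Registration requires an open keeper, so $v$ obtained this lock after $u$ registered. As $u$ was not cancelled, $v<u$. This contradicts the choice of $u$. ∎

**Proof of the second statement of Theorem 2.** Let $v$ be continuously enabled on $\pi$. Its preplaces are quiet and eventually stay marked. Their keepers stop, by Lemma 9, and are not locked, by Lemma 10. They are not empty either, since their final tokens are written and then, by J2, read. So they stop open.

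If $v$ is blocking, J3 gives $\ell(v)\in en(\eta)$.

Suppose that $v$ is non-blocking. Each attempt of its agent uses a lock or cancellation of one of these keepers, so the agent stops. If it stops while registering at $s$, the open keeper offers that registration. If it stops waiting at $s$ during an attempt, then either the keeper offers the lock or the buffer offers a cancellation. Each case contradicts J2.

Hence $\pi$ is complete, $en(\pi)\subseteq en(\eta)$ and $tr(\pi)=tr(\eta)$. So the network implements $\mathcal S$. ∎

## 13 The Limits of the Characterisations—Proofs

### 13.1 The Restriction to Unary Nets is Needed

**Proof of Proposition 2.** Take three names $a$, $b$ and $c$. Require the following of each complete path.

- No other visible action occurs, and no visible action follows $b$.
- If the trace is $a^n$ for some finite $n$, the path is $a$-, $b$- and $c$-enabled.
- If the trace is $a^\omega$, the path is $c$-enabled.

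This is implemented by the net with two marked places in which $a$ loops on the first place, $c$ loops on the second, and $b$ consumes both.

By Theorem 2, it remains to rule out unary nets. Suppose that one implements the specification. We build complete runs $C_0\subseteq C_1\subseteq\cdots$, where $C_n$ has trace $a^n$. Let $C_0$ be a completion of the empty run.

The run $C_n$ enables a $b$-event $y$. Every $a$- or $c$-event enabled in $C_n$ consumes the same token as $y$. Otherwise we could add both events, complete the run, and list $y$ before the other event. Let $C_{n+1}$ be a completion of $C_n$ extended by an enabled $a$-event. Then no $c$-event enabled in $C_n$ is enabled in $C_{n+1}$.

An event enabled in $\bigcup_n C_n$ is enabled in all sufficiently large $C_n$. So the union is a complete run with trace $a^\omega$ that enables no $c$-event. This contradicts Lemma 1. ∎

### 13.2 Undecidability

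**Proof of Theorem 3.** We reduce from Post's correspondence problem [17]: given non-erasing morphisms $g,h:\Sigma^*\to\Delta^*$ over disjoint finite alphabets, is there a $w\in\Sigma^+$ with $g(w)=h(w)$?

The output actions are those in $\Gamma_1:=\Sigma\cup\{t_1,e_1\}$ and $\Gamma_2:=\Delta\cup\{t_2,e_2\}$. Put $g(e_1)=h(e_1):=e_2$, and let $o_g:=t_1t_2$ and $o_h:=t_2t_1$. For $m\in\{g,h\}$, a word is *bad for $m$* if it has the form

$$o_m\;a_1\,m(a_1)\cdots a_k\,m(a_k)\;a\,y .$$

Here $k\geq0$, all $a_i\in\Sigma$, and $a\in\Sigma\cup\{e_1\}$. The word $y\in\Delta^*(\Delta\cup\{e_2\})$ has length at most $|m(a)|$ and is not a prefix of $m(a)$.

For $w\in\Sigma^+$ and $z\in\Delta^*$ we have:

> (∗) Some interleaving of $t_1we_1$ and $t_2ze_2$ begins with a word bad for $m$ iff $z\neq m(w)$.

Indeed, such a bad word exhibits a position at which $ze_2$ and $m(we_1)$ differ. Conversely, if these two words differ then neither is a prefix of the other, and their first difference yields a bad word.

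Let $\varphi$ state the following.

- **P1.** Only $r$ and actions of $\Gamma_1\cup\Gamma_2$ occur. The projection of the trace onto $\Gamma_1$ lies in $(t_1\Sigma^+e_1)^\omega$.
- **P2.** The projection onto $\Gamma_2$ is empty if $r$ does not occur, and lies in $(t_2\Delta^*e_2)^\omega$ otherwise.
- **P3.** No contiguous subword is bad for $g$ or $h$.

These conditions are effectively expressible in LTL. In P3, the iterated part of a bad word is checked by one until-operator: each $a_i$ must be followed by $m(a_i)$ and then by a letter of $\Sigma\cup\{e_1\}$, until one of the finitely many words $ay$ begins.

*Suppose that $g(w)=h(w)=z$ for some $w\in\Sigma^+$.* Take a net with a marked cycle spelling $t_1we_1$, and an initially enabled $r$-transition. That transition starts a second cycle, spelling $t_2ze_2$, and marks a separate place carrying an $r$-loop. This net is finite, safe and unary. It satisfies P1, P2 and the requirement on $r$.

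A bad subword of a trace would be the beginning of an interleaving of $t_1we_1$ and $t_2ze_2$. So P3 holds by (∗). Theorem 2 turns the net into a finite-state process.

*Conversely, suppose that the specification has an implementation.* By Proposition 1 we may assume it is a net. Let $C_0$ be a completion of the empty run, and let $\sigma$ be a listing of $C_0$. By P1 and P2, the trace of $\sigma$ lies in $(t_1\Sigma^+e_1)^\omega$. Moreover, $C_0$ enables an $r$-event. Add it, and let $C_1$ be a completion.

We claim that no event of $C_1\setminus C_0$ has its label in $\Gamma_1$. Otherwise, let $x$ be a causally minimal such event. Any sufficiently long prefix of $\sigma$, followed by the causes of $x$ outside $C_0$ and then by $x$, is a partial listing of $C_1$. By P1, a prefix ending in $e_1$ forces $\ell(x)=t_1$, whereas a prefix ending in $t_1$ forces $\ell(x)\in\Sigma$. This is a contradiction.

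Delete the events of $C_0$ from a listing of $C_1$. By P2, the remaining sequence has a prefix $\rho'\rho''$ in which $\rho'$ contains the only $r$-event and $\rho''$ has a trace $t_2ze_2$. Choose a prefix $\sigma'\sigma''$ of $\sigma$ such that $\sigma'$ contains all causes in $C_0$ of the events in $\rho'\rho''$, and $\sigma''$ has a trace $t_1we_1$.

Then $\sigma'\rho'$, followed by any interleaving of $\sigma''$ and $\rho''$, is a partial listing of the complete run $C_1$. By P3 and (∗), $g(w)=z=h(w)$. ∎

## 14 Concluding Remarks

For the scheduling problems considered here, the only obstacle in CCS is the one exposed in Lemma 3. If the clients of a conflict can be added one at a time, each without an excuse among its predecessors, then they can be made active together. For arbitrary specifications, unary nets capture exactly what CCS can implement, and no algorithm decides implementability for LTL.

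Some limits of these results should be noted. Theorem 2 concerns implementation in the sense of Definition 2; we have not shown that the resulting process has every behaviour of the net. Its general construction uses infinitely many equations and performs internal steps forever, both of which the framework of [10] permits. The finite-state part of Theorem 1 uses Requirement 1° in place of Requirement 1.

Finally, Theorem 1 treats the starvation of each client separately. Requirements that couple several clients, such as "at most one of these three starves", fall under Theorem 2, but we have no explicit criterion for them. It is open whether implementability is decidable for this intermediate class.
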